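\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Lim}{\mathscr{L}}
\newcommand{\Fac}{\mathscr{F}}
\newcommand{\Min}{\mathscr{M}}
\newcommand{\POO}{(P\overline{\overline{\Omega}})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Esupp}{\operatorname{Esupp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Parameter dependence and right inverses]{Real analytic parameter dependence and right inverses for differential operators on arbitrary open sets}
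\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(D)$ be a constant coefficient differential operator and let $X\subseteq\R^d$ be any open set. We show that $P(D)$ is surjective on $\D'(X)$ with a kernel satisfying $\POO$ if and only if it has a continuous linear right inverse. Hence, real analytic parameter dependence of distributional solutions always comes from a linear solution operator, and the small shifted fundamental solutions in a theorem of Debrouwere and Kalmes may be replaced by vanishing ones. We also characterize these properties geometrically, in terms of the limit polynomials of $P$, the inner normals of $X$, and a minimum principle for the boundary distance.
\end{abstract}

\maketitle

\section{Introduction}

L.~Schwartz asked which operators $P(D)$, $D=-i\partial$, have a continuous linear right inverse on $\mathscr{E}(X)$ or $\D'(X)$, where $X\subseteq\R^d$ is open. Meise, Taylor and Vogt \cite{MTV90} showed that the two cases are equivalent and characterized them by shifted fundamental solutions that vanish on prescribed compact sets. For convex $X$ they obtained a Phragm\'en--Lindel\"of condition on the zero variety of $P$ \cite{MTV90,MTV98}. For $X=\R^3$, Braun, Meise and Taylor \cite{BMT06} gave this condition a geometric form by means of limit varieties.

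A right inverse solves $P(D)u_\lambda=f_\lambda$ in such a way that $u_\lambda$ depends real analytically on $\lambda$ whenever $f_\lambda$ does. Doma\'nski \cite{Domanski} proved that a surjective operator $P(D)$ on $\D'(X)$ admits such solutions precisely when its kernel $\D'_P(X)$ has the linear topological invariant $\POO$. He evaluated this condition, mostly on convex sets, for elliptic, hypoelliptic, homogeneous and second order operators and for operators in two variables. Each time it turned out to be equivalent to the existence of a right inverse. The general case was left open.

Debrouwere and Kalmes expressed $\POO$ through fundamental solutions. Let $(X_n)_{n\in\N}$ be an exhaustion of $X$ by relatively compact open sets with $\overline{X_n}\subseteq X_{n+1}$. Write $\|\cdot\|_{n,N}$ for the norm of $C^N(\overline{X_n})$ and set
\[
\|E\|^*_{n,N}=\sup\{|\langle E,\varphi\rangle| \mid \varphi\in\D_{\overline{X_n}},\ \|\varphi\|_{n,N}\le1\}.
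\]
By \cite[Theorem 1.1(c)]{DK}, $P(D)$ is surjective on $\D'(X)$ and $\D'_P(X)$ satisfies $\POO$ if and only if
\begin{equation}\label{eq:DK}
\begin{gathered}
\forall n\ \exists m\ge n\ \forall k\ge m,\ N\in\N,\ \xi\in X\setminus\overline{X_m},\ s>0\ \exists K\in\N,\ C>0\\
\forall\varepsilon\in(0,1)\ \exists E\in\D'(\R^d)\cap C^N(\overline{X_n}):\\
P(D)E=\delta_\xi\text{ in }X_k,\qquad \|E\|_{n,N}\le\varepsilon,\qquad \|E\|^*_{k,K}\le C\varepsilon^{-s}.
\end{gathered}
\end{equation}
We shall use $\POO$ only through this result. The purpose of this paper is to show that \eqref{eq:DK} forces its limiting case, in which $E$ vanishes on $X_n$, and to decide when it holds. No assumption is made on $P$ or $X$.

We need some notation. Let $\|Q\|$ be the Euclidean norm of the coefficients of a polynomial $Q$, and set
\[
P_{\eta,T}(z)=\frac{P(\eta+Tz)}{\|P(\eta+T\,\cdot\,)\|},\qquad \eta\in\R^d,\ T>0.
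\]
The set $\Lim(P)$ of \emph{limit polynomials} consists of all limits of sequences $P_{\eta_j,T_j}$ with $T_j\to\infty$. A polynomial $q$ is \emph{real-rooted in the direction} $N\in\R^d$ if, for each $\eta\in\R^d$, the polynomial $\tau\mapsto q(\eta+\tau N)$ vanishes identically or has only real zeros.

Let $d_X(x)=\dist(x,\R^d\setminus X)$. An \emph{inner normal} of $X$ is a positive multiple of a vector $x-y$ with $x\in X$, $y\notin X$ and $|x-y|=d_X(x)$. We denote by $\Min(X)$ the set of all $\theta\in\R^d$ such that, on every compact segment $x+[a,b]\theta\subseteq X$, the function $d_X$ attains its minimum at an endpoint. In particular, $\R^d$ has no inner normals and $\Min(\R^d)=\R^d$.

\begin{theorem}\label{thm:main}
Let $P\in\C[z_1,\ldots,z_d]\setminus\{0\}$ and let $X\subseteq\R^d$ be open and non-empty. The following are equivalent.
\begin{itemize}
\item[(i)] $P(D):\D'(X)\to\D'(X)$ is surjective and $\D'_P(X)$ satisfies $\POO$.
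\item[(ii)] The following weak form of \eqref{eq:DK} holds:
\[
\begin{gathered}
\forall n\ \exists m\ge n\ \forall k\ge m,\ \xi\in X\setminus\overline{X_m},\ s>0\ \exists K\in\N,\ C>0\\
\forall\varepsilon\in(0,1)\ \exists E\in\D'(\R^d):\\
P(D)E=\delta_\xi\text{ in }X_k,\qquad \|E\|^*_{n,K}\le\varepsilon,\qquad \|E\|^*_{k,K}\le C\varepsilon^{-s}.
\end{gathered}
\]
\item[(iii)] For every $n$ there is $m\ge n$ such that for all $k\ge m$ and $\xi\in X\setminus\overline{X_m}$ there is $E\in\D'(\R^d)$ with $P(D)E=\delta_\xi$ in $X_k$ and $E=0$ in $X_n$.
\item[(iv)] $P(D):\D'(X)\to\D'(X)$ has a continuous linear right inverse.
\item[(v)] Every irreducible factor $q$ of every $Q\in\Lim(P)$ has, after multiplication by a non-zero constant, the following properties:
\begin{itemize}
\item[(A)] $q$ has real coefficients and a real zero at which $\nabla q\ne0$;
\item[(B)] $q$ is real-rooted in the direction of every inner normal of $X$;
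\item[(C)] $\nabla q(\eta)\in\Min(X)$ for every real zero $\eta$ of $q$.
\end{itemize}
\end{itemize}
\end{theorem}

The equivalence of (iii) and (iv) goes back to \cite{MTV90}. Our contribution is the chain (ii)$\Rightarrow$(v)$\Rightarrow$(iii). Together with the results of \cite{Domanski,MTV90} quoted above, it settles the problem of real analytic parameter dependence.

\begin{corollary}
Let $U\subseteq\R^n$ be open and non-empty. Then $P(D)$ is surjective on $\D'(X;\mathscr{A}(U))$ if and only if it has a continuous linear right inverse on $\D'(X)$ or, equivalently, on $\mathscr{E}(X)$.
\end{corollary}

Since $\Lim(Q)\subseteq\Lim(P)$ for $Q\in\Lim(P)$, condition (v) also gives the next result. For the principal part and convex $X$, compare \cite{MTV98}.

\begin{corollary}
If $P(D)$ has a continuous linear right inverse on $\D'(X)$, then so has $Q(D)$ for every $Q\in\Lim(P)$. In particular, so has the principal part of $P(D)$.
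\end{corollary}

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, using two propositions. The first one, an estimate near $\partial X$, is the core of the paper and is shown in Section \ref{sec:boundary}. As $X$ is not convex, the Phragm\'en--Lindel\"of method is not available there. Instead, we study approximate solutions at the points where their modulus is maximal on a neighborhood of $\R^d\setminus X$. The second proposition takes care of infinity and is shown in Section \ref{sec:space}.

Several ingredients have a history. Limit polynomials are a variant of H\"ormander's localizations at infinity \cite{H2} and of the limit varieties in \cite{BMT06}. Minimum principles for $d_X$ are classical in the study of $P$-convexity \cite[Section 10.8]{H2}. Gaussian regularization and Gaussian beams come from analytic microlocal analysis \cite{Sj}, and touching by paraboloids comes from the theory of viscosity solutions \cite{CIL}. Section \ref{sec:space} uses an idea of Sibony and Wong \cite{SW}, which was applied to Phragm\'en--Lindel\"of conditions in \cite{BMT99}.

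\section{Limit polynomials and inner normals}\label{sec:prelim}

We write $D_T=D/T$ and $z=(z',z_d)$, and $e_d$ denotes the last unit vector. The product $z\cdot w$ is bilinear and $z^2=z\cdot z$.

\subsection{Limit polynomials}
Let $\Fac(P)$ be the set of polynomials of norm one that divide an element of $\Lim(P)$. The sets $\Lim(P)$ and $\Fac(P)$ are compact, and they are semialgebraic by the Tarski--Seidenberg theorem. We refer to \cite[Chapter 2]{BCR} for semialgebraic geometry. We shall use \emph{\L ojasiewicz's inequality} in this form: if $f\ge0$ is continuous and semialgebraic on a compact semialgebraic set and $\inf f=0$, then $\dist(x,f^{-1}(0))\le Cf(x)^c$ for some $C,c>0$.

\begin{lemma}\label{lem:semi}
\begin{itemize}
\item[(a)] There is $c>0$ with $\sup_\eta\dist(P_{\eta,T},\Lim(P))=O(T^{-c})$ as $T\to\infty$.
\item[(b)] Each $Q\in\Lim(P)$ is the limit of a sequence $P_{\eta_j,T_j}$ with $T_j\to\infty$ and $|\eta_j|\le T_j^C$ for some $C$.
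\end{itemize}
\end{lemma}
\begin{proof}
The supremum in (a) is a semialgebraic function of $T$, and it tends to $0$ by compactness. For (b), choose semialgebraic functions $\eta(t)$ and $T(t)\ge t$ with $\|P_{\eta(t),T(t)}-Q\|\le1/t$. Then $|\eta(t)|$ grows at most polynomially.
\end{proof}

\subsection{Inner normals}
The set $\Min(X)$ is stable under real multiples. It is closed, because a failure of the minimum principle on a segment persists on nearby segments. For $t\ge0$ we set
\[
Y_t=\{x\in\R^d\mid d_X(x)\le t\}.
\]

\begin{lemma}\label{lem:test}
Let $\psi$ be a real $C^2$ function near $y\in Y_t$ whose restriction to $Y_t$ has a local maximum at $y$, and suppose that $N=\nabla\psi(y)\neq0$. Then $N$ is an inner normal of $X$, and $\partial_\theta^2\psi(y)\le0$ for all $\theta\in\Min(X)$ with $\theta\cdot N=0$.
\end{lemma}
\begin{proof}
Outside $Y_t$ we have $\dist(\cdot,Y_t)=d_X-t$. Let $x=y+sN$ with $s>0$ small. Then $\psi>\psi(y)$ on the open ball $B(x,|x-y|)$, so $d_X(x)=|x-y|+t$. If $y_1\notin X$ and $|y-y_1|\le t$, it follows that $|x-y_1|=d_X(x)$ and that $y$ lies on the segment $[x,y_1]$. Thus $N$ is an inner normal.

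Suppose that $\partial_\theta^2\psi(y)>0$. For a small $\rho>0$ and all small $s>0$ the segment $y+sN+[-\rho,\rho]\theta$ does not meet $Y_t$. As $s\to0$, its midpoint tends to $y$, while its endpoints tend to points outside $Y_t$. This contradicts $\theta\in\Min(X)$.
\end{proof}

The next lemma extends (C) to certain complex zeros.

\begin{lemma}\label{lem:complex}
Assume (v). Let $q\in\Fac(P)$ be real-rooted in the direction $N$, and let $q(\zeta)=0$, where $\zeta=\eta+iN$, $\eta\in\R^d$. Then the real span $\Pi$ of $\re\nabla q(\zeta)$ and $\im\nabla q(\zeta)$ is orthogonal to $N$ and contained in $\Min(X)$.
\end{lemma}
\begin{proof}
By (A) we may assume that $q$ is real. The polynomial $q(\eta+\tau N)$ has the zero $i$ and therefore vanishes identically. Set $\pi(\tau)=\nabla q(\eta+\tau N)$. Then $N\cdot\pi=0$, and $\pi(\tau)\in\Min(X)$ for real $\tau$ by (C). For $h\in\R^d$, Hurwitz's theorem shows that
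\[
h\cdot\pi(\tau)=\lim_{s\to0}q(\eta+sh+\tau N)/s
\]
vanishes identically or has only real zeros. Taking $h\perp\Pi$, we get $\pi(\R)\subseteq\Pi$. This settles the case $\dim\Pi\le1$.

Otherwise, let $\pi_1,\pi_2$ be the coordinates of $\pi$ in a basis of $\Pi$. The real rational function $\pi_1/\pi_2$ is not real at $i$, so it is not constant. It thus takes every real value $s$, with at most one exception, at some $\tau\in\C$. This $\tau$ is real, being a zero of $\pi_1-s\pi_2$. Hence the real multiples of $\pi(\R)$ are dense in $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Condition (iii) implies \eqref{eq:DK}, and \eqref{eq:DK} implies (ii). Therefore (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Note also that (v) holds for $P$ if and only if it holds for $\check P(z)=P(-z)$.

\subsection{Equivalence of (iii) and (iv)}
We recall the argument, cf.\ \cite{MTV90}. If $R$ is a right inverse, its transpose maps the Fr\'echet space $\D_{\overline{X_n}}$ into some $\D_{\overline{X_m}}$. Then $R\delta_\xi=0$ in $X_n$ for $\xi\notin\overline{X_m}$, and a cut-off gives (iii).

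Conversely, assume (iii). After thinning out the exhaustion, we may suppose that $m=n+1$ works and that $E$ vanishes near $\overline{X_n}$. For $f$ supported in $\overline{X_{j+4}}\setminus X_{j+2}$, set $S_jf=\sum_iE_{\xi_i}*\delta_{-\xi_i}*(\varphi_if)$. Here the $E_{\xi_i}$ are given by (iii) with $n=j$, $k=j+5$, and $(\varphi_i)$ is a finite partition of unity with $\varphi_i$ supported sufficiently close to $\xi_i$. Then $P(D)S_jf=f$ in $X_{j+4}$ and $S_jf=0$ in $X_j$. Let $F$ be a fundamental solution and let $\psi_j\in\D(X_{j+1})$ equal $1$ on $X_j$. For $f\in\D'(X)$ put
\[
g_0=F*(\psi_2f),\qquad g_{j+1}=g_j+S_j\big(\psi_{j+3}(f-P(D)g_j)\big).
\]
Then $P(D)g_j=f$ in $X_{j+2}$ and $g_{j+1}=g_j$ in $X_j$. So $f\mapsto\lim g_j$ is a continuous linear right inverse. \qed

\subsection{Sufficiency of (v)}
The following results are proved in Sections \ref{sec:boundary} and \ref{sec:space}.

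\begin{proposition}\label{prop:boundary}
Assume (v) and $X\ne\R^d$. Let $0<t_0<t_1\le1$ and let $L\subseteq X$ be compact. There is $C>0$ such that
\[
\sup_{Y_{t_0}}|\varphi|\le C\max_{|\alpha|\le d+1}\sup_{Y_{t_1}}|\partial^\alpha P(D)\varphi|,\qquad\varphi\in\D_L.
\]
\end{proposition}

\begin{proposition}\label{prop:space}
If (A) holds for all irreducible factors of all $Q\in\Lim(P)$, then $P(D)$ has a continuous linear right inverse on $\D'(\R^d)$.
\end{proposition}

We deduce (iii). Fix $n$. By Proposition \ref{prop:space} and the transposition argument above, there is $R>0$ such that for $|\xi|>R$ the equation $P(D)E=\delta_\xi$ has a solution in $\D'(\R^d)$ vanishing in $X_n$. Choose $0<t_0<t_1\le1$ with $Y_{t_1}\cap\overline{X_n}=\emptyset$, and then $m\geq n$ such that $X_m$ contains all $x$ with $|x|\le R$ and $d_X(x)\ge t_0$. It remains to treat $\xi\in Y_{t_0}$. Apply Proposition \ref{prop:boundary} to $\check P$ and $L=\overline{X_k}$. By the Hahn--Banach theorem, there is a distribution $E$ supported in $Y_{t_1}$ with $\langle E,\check P(D)\varphi\rangle=\varphi(\xi)$ for all $\varphi\in\D_L$. This is (iii). \qed

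\subsection{Necessity of (v)}
Assume (ii) and fix $Q\in\Lim(\check P)$. By Lemma \ref{lem:semi}(b), we have $p_T:=\check P_{\eta_T,T}\to Q$ along a sequence $T\to\infty$, with $|\eta_T|\le T^C$.

Call a sequence $\varphi=(\varphi_T)$ in $\mathscr{E}(\R^d)$ \emph{admissible} if on each compact set $\partial^\alpha\varphi_T=O(e^{CT})$ for all $\alpha$, with $C$ independent of $\alpha$. We define a closed set $\Esupp\varphi$ as follows: $x\notin\Esupp\varphi$ if there are $c>0$ and a neighborhood of $x$ on which $\partial^\alpha\varphi_T=O(e^{-cT})$ for all $\alpha$. Condition (ii) will be used only through the next lemma.

\begin{lemma}\label{lem:convex}
For each compact $L\subseteq X$ there is a compact $L'\subseteq X$ with the following property. If $\varphi$ is admissible, $\Esupp\varphi$ is a compact subset of $X$, and $\Esupp(p_T(D_T)\varphi_T)\subseteq L$, then $\Esupp\varphi\subseteq L'$.
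\end{lemma}
\begin{proof}
Choose $n$ with $L\subseteq X_n$ and let $L'=\overline{X_m}$, with $m$ from (ii). After a cut-off, all $\varphi_T$ are supported in a fixed compact subset of some $X_k$. Let $\xi\in X\setminus L'$, and let $\chi\in\D(X_n)$ equal $1$ near $L$. For small $a\in\R^d$ set $\psi(x)=e^{i\eta_T\cdot x}\partial^\alpha\varphi_T(x+a)$. With $E$ as in (ii),
\[
\psi(\xi)=\langle E,\chi\check P(D)\psi\rangle+\langle E,(1-\chi)\check P(D)\psi\rangle=O(\varepsilon e^{CT}+\varepsilon^{-s}e^{-cT}),
\]
uniformly in $a$. As $\eta_T$ grows polynomially, $C,c>0$ can be taken independent of $s$ and $\alpha$. The choice $\varepsilon=e^{-(C+1)T}$, $s=c/(2C+2)$ shows that $\xi\notin\Esupp\varphi$.
\end{proof}

\subsubsection*{Necessity of (A)}
We may assume that $L=\overline{B(0,2r)}\subseteq X$. Take $L'\supseteq L$ as in Lemma \ref{lem:convex} and $R$ with $L'\subseteq B(0,R)$. Let $\nu\in\D(B(0,r))$ be such that $\widehat\nu$ vanishes at the real zeros of $Q$. We claim that
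\begin{equation}\label{eq:nu}
|\widehat\nu(\zeta)|\le e^{R|\im\zeta|}\qquad\text{for all }\zeta\in\C^d\text{ with }Q(\zeta)=0.
\end{equation}
Choose $\psi\in\D(\R^d)$ with $\widehat\psi>0$ and $|p_T|^2\widehat\psi\le1$ on $\R^d$ for all $T$. Define $\mu_T$ by $\widehat\mu_T=\widehat\nu\,(1-p_T\overline{p}_T\widehat\psi)^M$, where the bar conjugates the coefficients. On the compact set $\{|\widehat\nu|\ge1/2\}\subseteq\R^d$ the polynomial $Q$ has no zero. So we can fix $M\in\N$ such that $|\widehat\mu_T|\le1/2$ on $\R^d$ for large $T$. The functions $\widehat\nu$, $\widehat\mu_T$ and $(\widehat\nu-\widehat\mu_T)/p_T$ are the Fourier transforms of a bounded subset of some $\D(B(0,R_1))$.

Fix $J\in\N$ with $R_1/J<\min\{r,\min_{L'}d_X\}$ and let $k=\lfloor T/J\rfloor$. Define admissible sequences of test functions by
\[
\widehat A_T(Tz)=\widehat\nu(z)^k,\qquad\widehat B_T(Tz)=\widehat\mu_T(z)^k,\qquad\widehat{\varphi}^{\,j}_T(Tz)=\frac{\widehat\nu(z)^{jk}-\widehat\mu_T(z)^{jk}}{p_T(z)},
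\]
for $0\le j\le J$. Then $\varphi^0=0$ and
\[
p_T(D_T)\varphi^j=A^{*j}-B^{*j},\qquad\varphi^{j+1}=B*\varphi^j+A^{*j}*\varphi^1.
\]
Here $A^{*j}$ is supported in $B(0,r)$, both $B$ and $\varphi^1$ are supported in $B(0,R_1/J)$, and $\Esupp B=\emptyset$. If $\Esupp\varphi^j\subseteq L'$, the second identity shows that $\Esupp\varphi^{j+1}$ is a compact subset of $X$. By the first identity and Lemma \ref{lem:convex}, it lies in $L'$. Hence $\Esupp\varphi^J\subseteq L'$.

Let $\chi\in\D(B(0,R))$ equal $1$ near $L'$. Then $p_T(D_T)(\chi\varphi^J)-A^{*J}$ is supported in $B(0,R)$ and tends to $0$ uniformly. Evaluate its Fourier transform at $T\zeta_T$, where $p_T(\zeta_T)=0$ and $\zeta_T\to\zeta$. This gives $|\widehat\nu(\zeta_T)|^{Jk}\le e^{RT|\im\zeta_T|}$ for large $T$, and \eqref{eq:nu} follows.

Since \eqref{eq:nu} applies to all multiples of $\nu$, the function $\widehat\nu$ vanishes at all zeros of $Q$. Taking $\nu=G(D)\nu_0$ with $\nu_0\in\D(B(0,r))$, we see that a polynomial $G$ vanishing at the real zeros of $Q$ vanishes at all its zeros. Let $q$ be an irreducible factor of $Q$ and let $q_1$ be the product of the factors not proportional to $q$. The choice $G=q_1\overline q$ shows that $q$ divides $\overline q$, so $q$ is a multiple of a real polynomial. If $\nabla q$ vanished at all real zeros of $q$, the choice $G=q_1\partial_jq$ would show that $q$ divides every $\partial_jq$, which is impossible. \qed

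\subsubsection*{Gaussian beams}
Suppose that, in some orthonormal coordinates, the zero set of $Q$ near a point $(\eta',\gamma(\eta'))$ with $\eta'$ real is the graph of a holomorphic function $\gamma$. Let $\rho>0$ be small. For $|z'-\eta'|<3\rho$, let $\gamma_{T,i}(z')$ be the zeros of $p_T(z',\cdot)$ close to $\gamma(z')$, counted with multiplicity. They tend uniformly to $\gamma$, and their symmetric functions are holomorphic. For $\kappa>0$ set
\[
u_T(x)=\int_{s\in\R^{d-1},\,|s|\le\rho}\sum_i\exp\big(iTx'\cdot(\eta'+s)+iTx_d\gamma_{T,i}(\eta'+s)-T\kappa s^2\big)\,ds.
\]
Then $u$ is admissible, $p_T(D_T)u_T=0$, and $0\in\Esupp u$. We shift the domain of integration by $ih$, where $h\in\R^{d-1}$, $|h|\le\rho$. By Stokes' theorem, $x\notin\Esupp u$ provided that
\begin{equation}\label{eq:phase}
-t\,x'\cdot h-x_d\im\gamma(\eta'+s+ith)-\kappa|s|^2+\kappa t^2|h|^2<0
\end{equation}
for $t=1$, $|s|\le\rho$, and for $0\le t\le1$, $|s|=\rho$.

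Let $\chi\in\D(\R^d)$ equal $1$ near $0$, and set $S=\Esupp u\cap\supp\chi$ and $S'=\Esupp u\cap\supp\nabla\chi$. Then
\begin{equation}\label{eq:slide}
\text{there are no }x_j\to y\notin X\text{ with }x_j+S\subseteq X\text{ and }y+S'\subseteq X.
\end{equation}
Indeed, otherwise Lemma \ref{lem:convex}, applied to $(\chi u_T)(\cdot-x_j)$ and a compact neighborhood $L$ of $y+S'$, would give $x_j\in L'$ for all large $j$.

\subsubsection*{Necessity of (B)}
We may assume that the inner normal is $e_d$, so that $B(y+Re_d,R)\subseteq X$ for some $y\notin X$, $R>0$. If (B) fails for the real factor $q$, then some $q(\eta',\cdot)\not\equiv0$ with $\eta'$ real has a zero in the lower half plane. This persists when $\eta'$ is moved slightly. For generic $\eta'$ we are in the situation above, with $-c_2\le\im\gamma\le-c_1<0$. For $x$ near $0$ and $h=x'/(2\kappa)$, \eqref{eq:phase} holds unless $|x'|^2\le4\kappa c_2x_d$. So $S\subseteq B(Re_d,R)\cup\{0\}$ if first $\kappa$ and then $\supp\chi$ are chosen small. This contradicts \eqref{eq:slide} with $x_j=y+e_d/j$. \qed

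\subsubsection*{Necessity of (C)}
Let $\eta$ be a real zero of $q$ with $\nabla q(\eta)\ne0$. No other irreducible factor of $Q$ vanishes at all real zeros of $q$ near $\eta$. Since $\Min(X)$ is closed, we may assume that none vanishes at $\eta$, and that $\nabla q(\eta)$ is parallel to $e_d$. We are again in the situation above, now with $\gamma$ real at real points and $\nabla\gamma(\eta')=0$. For $\kappa=1$ and $h=\epsilon x'$, the left side of \eqref{eq:phase} is at most $-t\epsilon|x'|^2-|s|^2/2+O(\epsilon^2)$. Thus $\Esupp u\subseteq\R e_d$.

Suppose that on a segment $I\subseteq X$ parallel to $e_d$ the minimum of $d_X$ is attained at $x_0$ but not at an endpoint. Choose $\chi$ such that $x_0+S\subseteq I$ and $d_X>d_X(x_0)$ on $x_0+S'$. Let $y\notin X$ be nearest to $x_0$, and let $x_j\to y$ along $[x_0,y)$. This contradicts \eqref{eq:slide}. \qed

\section{The estimate near the boundary}\label{sec:boundary}

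In this section we prove Proposition \ref{prop:boundary}. We first introduce a class of approximate solutions, called peaks, and show that under (v) their frequencies are almost real.

\subsection{Peaks}
Let $T$ run through a sequence tending to $\infty$. All objects may depend on $T$, except for dimensions, the number $\ell$ below, and constants denoted by $C,c$ or implied by $O(\cdot)$. Statements are meant for large $T$, and we pass to subsequences freely.

A positive quantity $\rho$ is \emph{moderate} if $\log\rho=o(\log T)$. A quantity is \emph{tiny} if it is $O(T^{-c})$ for some $c>0$. The modulus of a bounded quantity that is not tiny is moderate along a subsequence. A \emph{sufficiently small} moderate number is any moderate number below a moderate bound that depends only on the data chosen before.

Fix $\ell>0$ and a closed set $Y\subseteq\R^n$. Let $Z=\{y\in Y\mid|y|\le\ell+1\}$ and $Z'=\{y\in Z\mid|y|\ge\ell\}$. For an entire function $v$ on $\C^n$ put
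\[
\|v\|_{\zeta,\Lambda,r}=\max\big\{|v(y+a)e^{-iT\zeta\cdot a}|e^{-T\Lambda|a|^2}\ \big|\ y\in Z,\ a\in\C^n,\ |a|\le r\big\}.
\]
Here we always assume that $\zeta\in\C^n$ is bounded and that $\Lambda\ge1$ and $r\le1$ are moderate. We call $v$ \emph{$\delta$-negligible} on a set $A$ if $|v(y+a)|\le e^{-T\delta}$ for $y\in A$ and $|a|\le\delta$, and \emph{negligible} if this holds for some moderate $\delta$. Note that $v$ is negligible on $Z$ if $\|v\|_{\zeta,\Lambda,r}\le e^{-T\delta}$ with $\delta$ moderate.

A \emph{peak} at $y_0\in Z$ with \emph{frequency} $\zeta$ is an entire function $u$ that is negligible on $Z'$ and satisfies
\[
\|u\|_{\zeta,\Lambda,r}=|u(y_0)|=1
\]
for some $\Lambda,r$. Then $|y_0|<\ell$ and $\nabla u(y_0)=iT\zeta u(y_0)$. The peak \emph{solves} a polynomial $q$ if $q(D_T)u$ is negligible on $Z$.

\begin{lemma}\label{lem:cauchy}
Let $\zeta,\Lambda,r$ and moderate $\rho,\delta\le1$ be given, and let $\epsilon$ be a sufficiently small moderate number. Let $F$ be a polynomial of degree at most $T\epsilon$ and set $|F|_\rho=\max_{|z-\zeta|\le\rho}|F(z)|$. Then
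\[
\|F(D_T)v-F(\zeta)v\|_{\zeta,2\Lambda,r/2}\le T^{-1/3}|F|_\rho\|v\|_{\zeta,\Lambda,r}.
\]
If $|F|_\rho\le e^{T\epsilon}$ and $v$ is $\delta$-negligible on a set, then $F(D_T)v$ is $\delta/2$-negligible there.
\end{lemma}
\begin{proof}
Let $1\le k=|\alpha|\le T\epsilon$. Cauchy's inequality on polydiscs of radius $(k/(nT\Lambda))^{1/2}$ gives
\[
\|(D_T-\zeta)^\alpha v\|_{\zeta,2\Lambda,r/2}\le(C\Lambda k/T)^{k/2}\|v\|_{\zeta,\Lambda,r}.
\]
The moduli of the Taylor coefficients of $F$ of order $k$ at $\zeta$ add up to at most $(C/\rho)^k|F|_\rho$. The sum over $k\ge1$ thus contributes the factor $C\rho^{-1}(\Lambda/T)^{1/2}|F|_\rho$. For the second assertion use polydiscs of radius $c\delta$, which give the bound $(C\epsilon/\delta)^ke^{-3T\delta/4}$ for $(D_T-\zeta)^\alpha v$.
\end{proof}

In particular, if a peak with frequency $\zeta$ solves a polynomial $q$ of bounded degree and norm, then $q(\zeta)$ is tiny.

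\begin{lemma}\label{lem:select}
Let $\zeta,\Lambda,r$ and a moderate $\delta$ be given, and let $\epsilon$ be a sufficiently small moderate number. Let $(v_s)$ be a compact family of entire functions with
\[
\max_s\|v_s\|_{\zeta,\Lambda,r}\le e^{T\epsilon},\qquad\max_s\max_Z|v_s|\ge e^{-T\epsilon}.
\]
Then there are an index $s_0$, a point $y_0\in Z$, a vector $\zeta_1$ with $|\zeta_1-\zeta|\le6\sqrt{\Lambda\epsilon}$, and a map $v\mapsto\widetilde v=A\,v(\cdot+a_0)$, $A\in\C$, such that
\[
\max_s\|\widetilde v_s\|_{\zeta_1,2\Lambda,r/2}=|\widetilde v_{s_0}(y_0)|=1.
\]
This map turns $\delta$-negligible functions into $\delta/2$-negligible ones. Moreover, $\|v_{s_0}\|_{\zeta,\Lambda,r}\ge\max_s\max_Z|v_s|$.
\end{lemma}
\begin{proof}
Let $\max_s\|v_s\|_{\zeta,2\Lambda,r}$ be attained at $(s_0,y_0,a_0)$. This maximum lies between $\max_s\max_Z|v_s|$ and $e^{T\epsilon-T\Lambda|a_0|^2}$, so $\Lambda|a_0|^2\le2\epsilon$. Take $A=1/v_{s_0}(y_0+a_0)$ and $i\zeta_1=i\zeta+4\Lambda\overline{a_0}$. The assertions follow by expanding $|a_0+a|^2$ and from $|A|\le e^{CT\sqrt\epsilon}$.
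\end{proof}

\begin{lemma}\label{lem:alt}
Let $u$ be a peak with parameters $\zeta,\Lambda,r$, let $\epsilon$ be a sufficiently small moderate number, and let $k=\lfloor T\epsilon/\log T\rfloor$. For every compact family $\mathcal F$ of polynomials of bounded degree and of norm at most $T^{o(1)}$ there is a peak $u_1$ with parameters $\zeta_1,4\Lambda,r/4$, where $|\zeta_1-\zeta|\le C\sqrt{\Lambda\epsilon}$, such that along a subsequence one of the following holds:
\begin{itemize}
\item[(1)] $|f(\zeta_1)|\ge1/2$ for some $f\in\mathcal F$;
\item[(2)] for all $f\in\mathcal F$ and $l\le k$ we have $\|f(D_T)^lu_1\|_{\zeta_1,4\Lambda,r/4}\le1$, and $f(D_T)^lu_1$ is $\delta$-negligible on $Z'$, with a moderate $\delta$ that depends only on $u$.
\end{itemize}
If $u$ solves finitely many given polynomials, then so does $u_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cauchy}, we may apply Lemma \ref{lem:select} to the family $v_{f,l}=f(D_T)^lu$, $f\in\mathcal F$, $0\le l\le k$. Let $u_1=\widetilde v_{f,l}$ be the selected function. If $l=0$, we have (2). If $l\ge1$, Lemma \ref{lem:cauchy} gives $1=|f(D_T)\widetilde v_{f,l-1}(y_0)|\le|f(\zeta_1)|+o(1)$.
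\end{proof}

\subsection{The frequency of a peak is almost real}
Call a peak \emph{non-real} if $|\im\zeta|$ is moderate.

\begin{proposition}\label{prop:peak}
Assume (v). Let $Y=Y_t$ and $p=P_{\eta,T}$, where $t\ge0$ and $\eta\in\R^d$ may depend on $T$. Then no non-real peak solves $p$.
\end{proposition}

\begin{proof}
Suppose that there is such a peak. In Steps 1 and 2 we move it to a simple zero of a polynomial $q\in\Fac(P)$. Step 3 shows that $\nabla q$ has an almost real direction there. In Steps 4 and 5 we make this direction almost constant and follow the peak along it, which will contradict (C).

\smallskip\noindent\emph{Step 1: Choice of $q$.}
Consider all $q\in\Fac(P)$, defined and of constant degree along a subsequence, with this property: along any further subsequence, $q(z)$ is tiny whenever $z$ is bounded and $p(z)$ is tiny. Such $q$ exist by Lemma \ref{lem:semi}(a). Choose one of least degree $\nu$. Since a peak solves $p$, we have $\nu\ge1$.

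The part of $q$ of degree $\nu$ is not tiny. Otherwise, by \L ojasiewicz's inequality, $q$ would be at a tiny distance from an element of $\Fac(P)$ of lower degree. After a fixed rotation we may therefore assume that the coefficient of $z_d^\nu$ has moderate modulus.

Let $\Delta(z')$ be the resultant of $q$ and $\partial_dq$ with respect to $z_d$. If $\|\Delta\|$ were tiny, $q$ would be at a tiny distance from some $q_1\in\Fac(P)$ of degree $\nu$ with vanishing resultant, and thus with a multiple factor. The normalized square-free part $q_2$ of $q_1$ satisfies $|q_2|^\nu\le C|q_1|$ on bounded sets, contradicting the minimality of $\nu$. So we may write $\Delta$ as the sum of a tiny polynomial and a polynomial $\Delta_0(z')\not\equiv0$ whose non-zero coefficients have moderate modulus. Since $|\Delta|\le C(|q|+|\partial_dq|)$ on bounded sets, we obtain for bounded $z$:
\begin{equation}\label{eq:disc}
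q(z)\text{ tiny and }|\Delta_0(z')|\text{ moderate}\quad\Longrightarrow\quad|\partial_dq(z)|\text{ moderate}.
\end{equation}
Call a peak \emph{regular} if it is non-real, solves $q$, and $|\nabla q(\zeta)|$ is moderate.

\smallskip\noindent\emph{Step 2: There is a regular peak.}
Let $j$ be the least integer such that, along some subsequence, there is a non-real peak $u$ solving $p$ for which $|\partial_d^jq(\zeta)|$ is moderate. Then $1\le j\le\nu$. Fix such a $u$ and put $B=\partial_d^jq(\zeta)/j!$. Choose sufficiently small moderate numbers $\epsilon,\sigma,\kappa$, in this order, and define $f=f_{\tau,h}$ by
\[
q(z+h+\tau e_d)=B\tau^j(1-f_{\tau,h}(z)),\qquad\tau\in\C,\ |\tau|=\sigma,\quad h\in\C^d,\ |h|\le\kappa.
\]
Apply Lemma \ref{lem:alt} to the family $(2f_{\tau,h})$. By the minimality of $j$, the numbers $\partial_d^lq(\zeta_1)$, $l<j$, are tiny. Hence
\[
|f_{\tau,h}(\zeta_1)|\le C(\sqrt{\Lambda\epsilon}+\sigma+\kappa\sigma^{-j})/|B|+o(1)<1/4,
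\]
and (2) holds. After renaming, $u$ is a non-real peak at a point $y_0$, and $\|f(D_T)^lu\|_{\zeta,\Lambda,r}\le2^{-l}$ for $l\le k$. The numbers $k,\Lambda,r,\delta$ do not depend on $\sigma$ and $\kappa$. Set
\[
\begin{gathered}
R_{\tau,h}=\frac j\tau-\partial_\tau\sum_{l=1}^k\frac{f^l}l=\frac j\tau-(\partial_\tau f)\sum_{l<k}f^l,\\
v_h(x)=\frac1{2\pi i}\oint_{|\tau|=\sigma}e^{iT(h+\tau e_d)\cdot(x-y_0)}R_{\tau,h}(D_T)u(x)\,d\tau .
\end{gathered}
\]
A direct computation gives
\[
q(z+h+\tau e_d)R_{\tau,h}(z)=\partial_dq(z+h+\tau e_d)+B\tau^j(\partial_\tau f)(z)f(z)^k.
\]
The first term on the right is entire in $\tau$ and does not contribute to $q(D_T)v_h$. By Lemma \ref{lem:cauchy},
\[
\|v_h\|_{\zeta,2\Lambda,r/2}\le e^{C_1T\sigma},\qquad\|q(D_T)v_h\|_{\zeta,2\Lambda,r/2}\le e^{C_1T\sigma}2^{-k}
\]
for a constant $C_1$. So $q(D_T)v_h$ is negligible on $Z$, and $v_h$ is negligible on $Z'$, with a $\delta$ that is independent of $\sigma$ and $\kappa$.

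Since $\Delta_0$ does not involve $z_d$ and $\oint R_{\tau,h}\,d\tau=2\pi ij$, we have
\[
\Delta_0(D_T)^lv_h(y_0)=j\,\Delta_0(D_T+h)^lu(y_0).
\]
This is a polynomial in $h$ with principal part $j\Delta_1(h)^lu(y_0)$, where $\Delta_1$ is the principal part of $\Delta_0$. The number $\mu=\max_{|h|=\kappa}|\Delta_1(h)|$ is moderate. Let $k_1=\lceil C_1T\sigma\rceil$. By Cauchy's inequality we can fix $h$ with $|\Delta_0(D_T)^{k_1}v_h(y_0)|\ge\mu^{k_1}$. Apply Lemma \ref{lem:select}, with $\sigma\log T$ in place of $\epsilon$, to
\[
w_l=(3\Delta_0(D_T)/\mu)^lv_h,\qquad0\le l\le k_1.
\]
The selected index is not $0$, because $|w_{k_1}(y_0)|\ge3^{k_1}>e^{C_1T\sigma}$. As in the proof of Lemma \ref{lem:alt}, we get a non-real peak solving $q$ at whose frequency $|\Delta_0|\ge\mu/6$. It is regular by \eqref{eq:disc}.

\smallskip\noindent\emph{Step 3: For every regular peak, all numbers $\im\big(\partial_jq(\zeta)\overline{\partial_lq(\zeta)}\big)$ are tiny.}
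Suppose that, for a regular peak $u$, one of them has moderate modulus. Let $\epsilon$ be a sufficiently small moderate number, and let $(y_1,a_1)$ maximize
\[
\Phi(y,a)=T^{-1}\log|u(y+a)e^{-iT\zeta\cdot a}|-2\Lambda|a|^2+\epsilon|y|^2,\qquad y\in Z,\ |a|\le r.
\]
The maximum is non-negative. Hence $\Lambda|a_1|^2\le C\epsilon$ and $|y_1|<\ell$. Put $x_1=y_1+a_1$ and $i\zeta_1=i\zeta+4\Lambda\overline{a_1}$, and let
\[
w(a)=u(x_1+a)e^{-iT\zeta_1\cdot a}/u(x_1).
\]
Then $|w(a)|\le e^{2T\Lambda|a|^2}$ for $|a|\le r/2$. Thus $\nabla w(0)=0$ and $|\partial^\alpha w(0)|\le C_\alpha(T\Lambda)^{|\alpha|/2}$. The holomorphic Hessian of $T^{-1}\log u$ at $x_1$ is $H=w''(0)/T$, and $|H|\le C\Lambda$. The function $q(\zeta_1+D_T)w$ is negligible on $\{0\}$. Expanding $q$ at $\zeta_1$ and evaluating this function and its gradient at $0$, we find
\[
q(\zeta_1)=O(\Lambda/T),\qquad H\nabla q(\zeta_1)=O(\Lambda^{3/2}T^{-1/2}).
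\]

By Lemma \ref{lem:test}, $N=\nabla_y\Phi(y_1,a_1)=-\im\zeta_1+2\epsilon y_1\ne0$ is an inner normal of $X$. By assumption, the Jacobian of $q$ with respect to the real variables $\re z_j,\re z_l$ has moderate modulus near $\zeta$. The inverse function theorem therefore gives $\zeta_2$ with
\[
q(\zeta_2)=0,\qquad\im\zeta_2=-N,\qquad|\zeta_2-\zeta_1|\le M\epsilon,
\]
where $M$ is moderate and independent of $\epsilon$. Write $\omega=\nabla q(\zeta_2)=\theta_1+i\theta_2$. By (B) and Lemma \ref{lem:complex}, $\theta_1$ and $\theta_2$ belong to $\Min(X)$ and are orthogonal to $N$.

Apply Lemma \ref{lem:test} to $y\mapsto\Phi(y,a_1+A(y-y_1))$, where $A:\R^d\to\C^d$ is any linear map. The gradient at $y_1$ is still $N$. For $\theta\in\{\theta_1,\theta_2\}$ and $a=A\theta$ we obtain
\[
\re\big((\theta+a)\cdot H(\theta+a)\big)-4\Lambda|a|^2+2\epsilon|\theta|^2\le0 .
\]
With $a=c\,\overline{H\theta}/\Lambda$ for a small constant $c$, this yields
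\[
\re(\theta\cdot H\theta)+c|H\theta|^2/\Lambda+2\epsilon|\theta|^2\le0.
\]
We add these two inequalities. The sum $\theta_1\cdot H\theta_1+\theta_2\cdot H\theta_2=\omega\cdot H\overline\omega$ differs from $(\omega-\nabla q(\zeta_1))\cdot H\overline\omega$ by a tiny amount. So, up to a tiny error,
\[
2\epsilon|\omega|^2\le CM\epsilon|H\overline\omega|-\frac{c}{2\Lambda}|H\overline\omega|^2\le C\Lambda M^2\epsilon^2 .
\]
Since $|\omega|\ge|\nabla q(\zeta)|/2$, this is false for sufficiently small moderate $\epsilon$.

\smallskip\noindent\emph{Step 4: Localization of the direction of $\nabla q$.}
Let $u$ be a regular peak with frequency $\zeta_0$. We may assume that $\partial_dq(\zeta_0)$ is a component of $\nabla q(\zeta_0)$ of largest modulus. Choose a moderate $\rho<|\im\zeta_0|/2$ such that $|\nabla q-\nabla q(\zeta_0)|\le|\partial_dq(\zeta_0)|/2$ on $B(\zeta_0,3\rho)$. Let $g$ be the Taylor polynomial of $\nabla q/\partial_dq$ at $\zeta_0$ of degree $\lceil\log T\rceil$. On $B(\zeta_0,\rho)$ it is bounded and differs from $\nabla q/\partial_dq$ by a tiny amount. The parameters below are taken so small that all frequencies stay in $B(\zeta_0,\rho/2)$. By Step 3,
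\begin{equation}\label{eq:real}
\im g(\zeta)\text{ is tiny for every peak solving $q$ with frequency }\zeta\in B(\zeta_0,\rho).
\end{equation}

Choose $k_0\in\N$ such that $k_0/T$ is a sufficiently small moderate number, and then a sufficiently small moderate $\beta$. For $b\in\R^d$, $|b|\le\beta$, set
\[
u_b=\sum_{l\le k_0}\frac{(iTb\cdot g(D_T))^l}{l!}\,u.
\]
By Lemma \ref{lem:cauchy}, $\|u_b\|_{\zeta_0,2\Lambda,r/2}\le e^{CT\beta}$. Moreover, $u_b$ is negligible on $Z'$, and
\begin{equation}\label{eq:flow}
q(D_T)u_b\quad\text{and}\quad(iT)^{-1}\nabla_bu_b-g(D_T)u_b\quad\text{are negligible on }Z,
\end{equation}
with a $\delta$ independent of $\beta$ and $b$. For the last function this holds because its norm is at most $C(CT\beta)^{k_0}/k_0!\le e^{-k_0}$.

Let $\lambda$ be moderate; it will be fixed below. Apply Lemma \ref{lem:select}, with $\epsilon=C\beta$, to the family $v_b=e^{-T\lambda|b|}u_b$. Let $b_0$, $y_0$, $\zeta$ be the resulting index, point and frequency. If $b_0\neq0$, the radial derivative of $b\mapsto T^{-1}\log|\widetilde v_b(y_0)|$ at $b_0$ is non-negative. By \eqref{eq:flow} and Lemma \ref{lem:cauchy}, it equals $-\lambda-\im g(\zeta)\cdot b_0/|b_0|$ up to a tiny error. This contradicts \eqref{eq:real}. Hence $b_0=0$. After renaming, we have
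\[
\|u_b\|_{\zeta,\Lambda,r}\le e^{T\lambda}\quad(|b|\le\beta),\qquad|u_0(y_0)|=1.
\]
The negligibility statements remain valid, and $\Lambda,r,\delta$ do not depend on $\lambda$.

Let $K=(\Lambda\log^3T/|\im\zeta_0|)^2$, which is moderate. Fix $\chi\in\D(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. For $x,w\in\C^d$ and $g_0\in\R^d$ set
\[
V(x,w)=\int_{\R^d}\chi(Kb/\beta)\,e^{-T(w-b)^2-iTg_0\cdot b}\,u_{Kb}(x)\,db.
\]
We use the notions above in $\C^{2d}$, with $Y\times\{0\}$ in place of $Y$. Then $\|V\|_{(\zeta,0),\Lambda,r}\le e^{T\lambda}$, and $V$ is negligible on $Z'\times\{0\}$. Let $\lambda$ be sufficiently small. Integration by parts and \eqref{eq:flow} show that
\begin{equation}\label{eq:system}
q(D_{T,x})V\quad\text{and}\quad\big(D_{T,w}-Kg(D_{T,x})+g_0\big)V
\end{equation}
are negligible on $Z\times\{0\}$, with a $\delta$ independent of $\lambda$ and $g_0$. Here we use that $|b|\ge\beta/(2K)$ in the term containing $\nabla\chi$.

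The value $V(y_0,0)$ is the Fourier transform at $Tg_0$ of $\phi(b)=\chi(Kb/\beta)e^{-Tb^2}u_{Kb}(y_0)$, and $|\phi(0)|=1$. As $u_b(y_0)$ is a polynomial in $b$ of degree at most $T$, Markov's inequality bounds the derivatives of $\phi$ up to order $d+1$ by $e^{2T\lambda}$. By Fourier inversion we can choose $g_0$ with $|V(y_0,0)|\ge e^{-CT\lambda}$.

We now fix $\lambda$ so small that Lemma \ref{lem:select} applies to $V$ with $\epsilon=C\lambda$. It gives a peak $V_1$ in $\C^{2d}$ that solves the system \eqref{eq:system} and has parameters $(\zeta_1,\omega_1),2\Lambda,r/2$. The point of the construction is that $K$ is much larger than $\Lambda$.

\smallskip\noindent\emph{Step 5: Propagation along a line.}
The function $V_1(\cdot,0)$ is a regular peak with frequency $\zeta_1$. By Lemma \ref{lem:test}, applied to $\log|V_1(\cdot,0)|$, and by (B), the polynomial $q$ is real-rooted in the direction $\im\zeta_1$. The pairs $(q_1,z)$ with $q_1\in\Fac(P)$, $|z|\le C$ and $q_1$ real-rooted in the direction $\im z$ form a semialgebraic set, which is compact by Hurwitz's theorem. By \L ojasiewicz's inequality, it contains a pair with $q_1(z)=0$ at a tiny distance from $(q,\zeta_1)$. Put $\theta=\re(\nabla q_1(z)/\partial_dq_1(z))$. Lemma \ref{lem:complex} and \eqref{eq:real} give
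\begin{equation}\label{eq:theta}
\theta\in\Min(X),\qquad1\le|\theta|\le C,\qquad\theta-g(\zeta_1)\text{ and }\theta\cdot\im\zeta_1\text{ are tiny}.
\end{equation}

Let $\epsilon$ be a sufficiently small moderate number and put $\sigma=\epsilon/\sqrt K$. Apply Lemma \ref{lem:alt} to $V_1$ and the single polynomial $f(z)=\theta\cdot(z-\re\zeta_1)/\sigma$. Let $(\zeta_2,\omega_2)$ be the new frequency. By \eqref{eq:system} and Lemma \ref{lem:cauchy}, $q(\zeta_i)$ and $\omega_i-Kg(\zeta_i)+g_0$ are tiny for $i=1,2$. Hence
\[
|\zeta_2-\zeta_1|\le C\sqrt{\Lambda\epsilon},\qquad|g(\zeta_2)-g(\zeta_1)|\le C\sqrt{\Lambda\epsilon}/K .
\]
We insert this and \eqref{eq:theta} into the trapezoidal rule
\[
q(\zeta_2)-q(\zeta_1)=\tfrac12\big(\nabla q(\zeta_1)+\nabla q(\zeta_2)\big)\cdot(\zeta_2-\zeta_1)+O(|\zeta_2-\zeta_1|^3)
\]
and obtain
\[
|\theta\cdot(\zeta_2-\zeta_1)|\le C\Lambda\epsilon/K+C(\Lambda\epsilon)^{3/2}/|\partial_dq(\zeta_0)|\le\sigma/4 .
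\]
So $|f(\zeta_2)|<1/2$, and alternative (2) holds. Restricting to $w=0$, we get a peak $u$ at a point $y_0$ such that, for $l\le k=\lfloor T\epsilon/\log T\rfloor$,
\begin{equation}\label{eq:powers}
\|f(D_T)^lu\|_{\zeta_2,8\Lambda,r/8}\le1,\qquad f(D_T)^lu\text{ is $\delta$-negligible on }Z',
\end{equation}
where $\delta$ does not depend on $\epsilon$.

Let $s=\epsilon/\log^2T$ and $x_\tau=y_0+\tau\theta$. Let $I$ be the component of $0$ in the set $\{\tau\in\R\mid\dist(x_\tau,Z)\le3s\}$. It is a compact interval of bounded length. The $l$-th derivative of $\tau\mapsto u(x_\tau)e^{-iT\tau\theta\cdot\re\zeta_1}$ has modulus $(T\sigma)^l|f(D_T)^lu(x_\tau)|$. Taylor's formula at $\tau\in I$ and \eqref{eq:powers} give
\[
1=|u(y_0)|\le e^{CT\sigma}\max_{l<k}|f(D_T)^lu(x_\tau)|+\frac{(CT\sigma)^k}{k!}e^{CTs}.
\]
The last term tends to $0$, since $T\sigma$ and $Ts$ are $o(k)$. Thus
\begin{equation}\label{eq:lower}
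\max_{l<k}|f(D_T)^lu(x_\tau)|\ge e^{-CT\sigma},\qquad\tau\in I.
\end{equation}

We compare \eqref{eq:lower} with both parts of \eqref{eq:powers}. First, $\dist(x_\tau,Z')>3s$ for $\tau\in I$. So $|x_\tau|\le\ell+3s$, and $Y$ and $Z$ agree within distance $1/2$ of $x_\tau$. In particular, $\dist(x_\tau,Y)=3s$ at both endpoints of $I$. Second, let $N=-\im\zeta_2/|\im\zeta_2|$. If $x_\tau+sN\in Y$ for some $\tau\in I$, then
\[
e^{-CT\sigma}\le e^{-Ts|\im\zeta_2|+8T\Lambda s^2},
\]
which is false by the choice of $K$ and $\epsilon$. Therefore the segment $y_0+sN+I\theta$ does not meet $Y$. It contains a point at distance at most $s$ from $Y$, and its endpoints have distance at least $2s$ from $Y$. As $\dist(\cdot,Y)=d_X-t$ on this segment, we have a contradiction with $\theta\in\Min(X)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}
Set $\rho_T=1/\log^2T$, $M_T=T\rho_T^3$ and $G_T(x)=(T/\pi)^{d/2}e^{-Tx^2}$. Let $\chi_T$ be the restriction of $G_T$ to $B(0,\rho_T)$, normalized to have integral one.

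\begin{lemma}\label{lem:halve}
Assume (v) and $X\neq\R^d$. For each $\ell>1$ there is $T_0$ such that the following holds for $T\ge T_0$, $\eta\in\R^d$ and $0<t\le1$. If $w\in\D(B(0,\ell-1))$ vanishes on $Y_{3\rho_T}$ and
\[
|P_{\eta,T}(D_T)w|\le1,\qquad|w|\le e^{2M_T}\qquad\text{on }Y_{t+3\rho_T},
\]
then $|\chi_T*w|\le e^{M_T}$ on $Y_t$.
\end{lemma}
\begin{proof}
Suppose that this fails along a sequence $T\to\infty$. Write $\rho=\rho_T$, $M=M_T$ and $p=P_{\eta,T}$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $Y_{t+2\rho}$ and supported in $Y_{t+3\rho}$, with $\partial^\alpha\psi=O(\rho^{-|\alpha|})$. Put $u=G_T*(\psi w)$. Since $M=o(T\rho^2)$, we have for $y\in Y_t$ and $a\in\C^d$, $|a|\le\rho/4$,
\[
|u(y+a)|\le e^{2M+T|a|^2},\qquad|p(D_T)u(y+a)|\le2e^{T|a|^2}.
\]
For the second bound, move all derivatives off $w$ in the commutator $[p(D_T),\psi]w$; it is supported at distance at least $2\rho$ from $y$. In the same way, $|u(y+a)|\le1$ if in addition $y\in Y_0$ or $|y|\ge\ell$, and $|u-\chi_T*w|\le1$ on $Y_t$. Let $(y_0,a_0)$ maximize
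\[
\log|u(y+a)|-2T|a|^2-\tfrac12Md_X(y),\qquad y\in Y_t,\ |y|\le\ell+1,\ |a|\le\rho/4.
\]
The maximum is at least $M/3$. Hence $y_0\in X$, $|y_0|<\ell$, $|a_0|^2\le2\rho^3$ and $|u(y_0+a_0)|\ge e^{M/3+2T|a_0|^2}$. It follows that $u(\cdot+a_0)/u(y_0+a_0)$ is a peak for $Y=Y_{d_X(y_0)}$ that solves $p$, with $i\zeta=4\overline{a_0}$, $\Lambda=2$ and $r=\rho/8$.

If $y$ moves from $y_0$ towards a nearest point of $\R^d\setminus X$, then $d_X(y)$ decreases at unit speed. By maximality, $\log|u(y+a_0)|$ decreases at speed at least $M/2$. So $|\im\zeta|\ge\rho^3/2$, and the peak is non-real. This contradicts Proposition \ref{prop:peak}.
\end{proof}

We iterate this lemma along $T=2^j$, using that the losses $r_j=\rho_{2^j}$ are summable. Choose $\ell$ with $L\subseteq B(0,\ell-2)$, and $j_0$ with $2^{j_0}\ge T_0$ such that $r=\sum_{j\ge j_0}r_j$ satisfies $5r<\min\{t_1-t_0,\min_Ld_X\}$. For $j\ge j_0$, the infinite convolution $\mu_j=\chi_{2^j}*\chi_{2^{j+1}}*\cdots$ is a probability measure whose support contains $0$ and lies in $\overline{B(0,r)}$. Fix $\psi\in\D(B(0,r))$ with $\psi\ge0$ and $\psi(0)>0$.

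Let $\varphi\in\D_L$ satisfy $|\partial^\alpha P(D)\varphi|\le1$ on $Y_{t_1}$ for $|\alpha|\le d+1$. For $\eta\in\R^d$ set
\[
w_j=c(1+|\eta|)^{d+1}\,\mu_j*\psi*(e^{-i\eta\cdot x}\varphi).
\]
We have $P(\eta+D)(e^{-i\eta\cdot x}\varphi)=e^{-i\eta\cdot x}P(D)\varphi$, and $\|P(\eta+T\,\cdot\,)\|$ is bounded below for $T\ge1$. Integration by parts thus gives $|P_{\eta,T}(D_T)w_j|\le1$ on $Y_{t_0+3r}$ for all $T\ge1$, if $c>0$ is small. The choice of $c$ does not depend on $\varphi$, $\eta$ or $j$.

Let $s_j=t_0+3\sum_{j_0\le i<j}r_i$. The bound $|w_j|\le\exp M_{2^j}$ on $Y_{s_j}$ is clear for large $j$. Since $w_j=\chi_{2^j}*w_{j+1}$ and $M_{2T}\le2M_T$, Lemma \ref{lem:halve} carries it from $j+1$ to $j$. So it holds for $j=j_0$. With $\chi=\mu_{j_0}*\psi$ this means that
\[
\Big|\int\chi(x-y)\varphi(y)e^{-i\eta\cdot y}\,dy\Big|\le C(1+|\eta|)^{-d-1},\qquad x\in Y_{t_0},\ \eta\in\R^d,
\]
where $C$ does not depend on $\varphi$. Fourier inversion gives $\chi(0)|\varphi(x)|\le C$, and $\chi(0)>0$. \qed

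\section{Right inverses on the whole space}\label{sec:space}

It remains to prove Proposition \ref{prop:space}. Let $V\subseteq\C^d$ be the zero variety of $P$. By Meise, Taylor and Vogt \cite{MTV90,MTV98}, $P(D)$ has a continuous linear right inverse on $\D'(\R^d)$ if and only if there is $A\ge1$ such that for every $\rho>1$ there is $B>0$ with the following property. Every plurisubharmonic function $u$ on $V$ with
\begin{equation}\label{eq:PL}
u(z)\le|\im z|+O(\log(2+|z|)),\qquad u(z)\le\rho|\im z|
\end{equation}
satisfies $u(z)\le A|\im z|+B\log(2+|z|)$ on $V$. We shall also use that the maximum of a plurisubharmonic function over the fibers of a finite branched covering is plurisubharmonic, cf.\ \cite{H73}.

The condition depends only on $V$ and is trivial if $V$ is finite. Limit polynomials of a factor of $P$ divide limit polynomials of $P$. So we may assume that $d\ge2$ and that $P$ is square-free and not constant. Choose a finite set $\Theta$ of real non-characteristic unit vectors such that no non-zero homogeneous polynomial of degree at most $\deg P$ vanishes on $\Theta$. For $\theta\in\Theta$, let $\Delta_\theta(z)\not\equiv0$ be the discriminant of $\tau\mapsto P(z+\tau\theta)$.

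Let $\eta\in\R^d$ and $K>1$. Call $t>0$ \emph{$K$-regular} if, for each of the polynomials $R=P$ and $R=\Delta_\theta$, one homogeneous part of $R(\eta+t\,\cdot\,)$ has a norm at least $K$ times that of every other one. On an interval of $K$-regular numbers the degree of this part is constant. The remaining $t$ are covered by at most $C$ intervals of the form $(a,K^2a)$, where $C$ depends only on $P$. For a plurisubharmonic function $v\ge0$ on $V$ set
\[
m(t)=t^{-1}\max\{v(z)\mid z\in V,\ |z-\eta|\le t\},\qquad\max\emptyset=0.
\]

\begin{lemma}\label{lem:radial}
Under the hypothesis of Proposition \ref{prop:space} there is $K>1$, independent of $\eta$ and $v$, with the following property. If $v=0$ on $V\cap\{|\im z|\le K\}$ and $[a,b]$ consists of $K$-regular numbers, then $m(t)\le Km(b)$ for $Ka\le t\le b$.
\end{lemma}

The lemma implies Proposition \ref{prop:space}. Indeed, let $u$ satisfy \eqref{eq:PL} and put $v=\max\{u-\rho K,0\}$. Then $\limsup_{t\to\infty}m(t)\le1$. As $tm(t)$ increases, we have $m(a)\le K^2m(b)$ whenever $[a,b]$ is $K$-regular or $a\le b\le K^2a$. Each compact interval in $(0,\infty)$ splits into a bounded number of such intervals. Hence $m\le A$, with $A$ depending only on $P$. Taking $\eta=\re z$, we get $u(z)\le A|\im z|+\rho K$ on $V$.

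\begin{proof}[Proof of Lemma \ref{lem:radial}]
Suppose that the assertion fails for every $K=j\ge2$, with data $\eta,v,a,b$ depending on $j$. Let $t_j$ maximize the upper semicontinuous function $m$ on $[ja,b]$. Then $m(t_j)>jm(b)$, which implies $t_j>j$ and $b>jt_j$. Set $V_j=(V-\eta)/t_j$, $a_j=a/t_j\le1/j$, $b_j=b/t_j\ge j$, and $v_j(z)=v(\eta+t_jz)/(t_jm(t_j))$. On $V_j$ we have
\[
\max_{|z|\le1}v_j=1,\qquad v_j(z)\le\min\{\max\{1,|z|\},\,b_j/j\}\quad\text{for }|z|\le b_j.
\]
Along a subsequence, the normalized dominating parts of $P$ and $\Delta_\theta$ converge to homogeneous polynomials $Q\in\Lim(P)$ and $\Delta^\infty_\theta$. Up to constant factors, $P(\eta+t_j\tau\,\cdot\,)$ and $\Delta_\theta(\eta+t_j\tau\,\cdot\,)$ converge to them uniformly for $\tau\in\C$ with $a_j\le|\tau|\le b_j$. Choose $\theta\in\Theta$ with $Q(\theta)\ne0$, and coordinates in which $\theta=e_d$. On the zero set of $Q$ define
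\[
U(z)=\limsup_{j\to\infty,\ V_j\ni w\to z}v_j(w).
\]
Then $0\le U(z)\le\max\{1,|z|\}$ and $U\not\equiv0$. Let $\Omega\subseteq\C^{d-1}\setminus\{0\}$ be the set where neither $\Delta^\infty_\theta$ nor the discriminant of the square-free part of $Q$ vanishes. Taking maxima over clusters of zeros and then regularized upper limits, we see that $U$ is plurisubharmonic above $\Omega$ and that $\max_{z_d}U(z',z_d)$ is plurisubharmonic on $\C^{d-1}$. We thus reach a contradiction once we show that $U=0$ above $\Omega$.

Let $W$ be the part above $\Omega$ of an irreducible component of the zero set of $Q$. It is a connected manifold, invariant under multiplication by $\C\setminus\{0\}$. By (A), it contains the graph of a holomorphic function $\gamma$ on a small ball $\omega\Subset\Omega$ with real center, such that $\gamma$ is real at real points. We may assume that this graph lies in $\{|z|<1/2\}$. For $z'\in\omega$ and $a_j\le|\tau|\le b_j$, consider the numbers $z_d$ close to $\gamma(z')$ with $\tau(z',z_d)\in V_j$. They tend to $\gamma(z')$ uniformly. For large $j$ they are simple zeros, so for each $\tau$ they are given by holomorphic functions on $\omega$. Let $h_j(z',\tau)$ be the maximum of $v_j$ over the corresponding points of $V_j$. This function is plurisubharmonic.

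We claim that, for large $j$, it vanishes for all real $\tau$ and all real $z'$ in a smaller concentric ball $\omega_1$. Otherwise, along a subsequence, there are real $\tau_j$, real $z'_j\to z'_0\in\omega$, and holomorphic branches $\gamma_j\to\gamma$ such that
\[
T_j:=t_j|\tau_j\im\gamma_j(z'_j)|>j.
\]
Let $\eta_j$ be the real part of $\eta+t_j\tau_j(z_j',\gamma_j(z'_j))$, and let $\epsilon_j=T_j/(t_j\tau_j)$. Then $|\epsilon_j|=|\im\gamma_j(z_j')|\to0$, and $P_{\eta_j,T_j}$ vanishes on the graph of
\[
w'\mapsto\big(\gamma_j(z'_j+\epsilon_jw')-\re\gamma_j(z'_j)\big)/\epsilon_j.
\]
So some element of $\Lim(P)$ has a factor $w_d-\nabla\gamma(z'_0)\cdot w'\pm i$. This contradicts (A) and proves the claim.

Estimating harmonic measure in the upper and lower half annulus, we obtain
\[
h_j(z',\tau)\le C(a_j/|\tau|+|\tau|/j),\qquad z'\in\omega_1\cap\R^{d-1}.
\]
For fixed $\tau\ne0$, the functions $h_j(\cdot,\tau)$ are therefore uniformly bounded and tend to $0$ uniformly on the real points of $\omega_1$. The two-constants theorem, applied in each variable, shows that $U(\tau z)=0$ for all $\tau\neq0$ and all real points $z$ of the graph of $\gamma$ above $\omega_1$.

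We finish as in \cite{SW}. The function $(z,\tau)\mapsto U(\tau z)$ is at most $1$ near $\tau=0$, so it extends plurisubharmonically to $W\times\C$. Let $R(z)$ be the radius of the largest disc around $\tau=0$ on which it is less than $2$. Sublevel sets of plurisubharmonic functions are pseudoconvex, so $-\log R$ is plurisubharmonic on $W$. It equals $-\infty$ on a relatively open set of real points, which is not pluripolar. Hence $R=\infty$, and $U\le2$ on $W$. The maximum of $U$ over the fibers of $W\to\Omega$ is then a bounded plurisubharmonic function on $\Omega$ and thus constant. So $U$ attains its maximum on the connected manifold $W$, and $U$ is constant there. Since it has zeros, $U=0$ on $W$.
\end{proof}

\end{document}
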